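\documentclass[reqno,12pt]{amsart}

\usepackage{amsthm, amssymb, amsmath, mathrsfs}
\usepackage{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sT}{\mathscr T}
\newcommand{\sF}{\mathscr F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathrm R}
\newcommand{\uExt}{\operatorname{\underline{Ext}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\GrMod}{GrMod}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Tails}{Tails}
\DeclareMathOperator{\tails}{tails}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
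\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum projective $\ZZ$-spaces without coherence]{A categorical characterization of quantum projective $\ZZ$-spaces without coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mori and Nyman characterized the noncommutative projective schemes of right coherent ASF$^{++}$-regular $\ZZ$-algebras by the existence of a canonical bimodule and an ample full geometric helix. We characterize the noncommutative projective schemes of all AS-regular $\ZZ$-algebras, coherent or not, by a condition which involves neither a Serre functor nor ampleness. We also prove that AS-, ASF-, ASF$^+$- and ASF$^{++}$-regularity coincide for every connected $\ZZ$-algebra.

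Finally, we show that AS-regularity forces coherence exactly in dimensions at most two. Our example in dimension three disproves a conjecture of G\'elinas.
\end{abstract}

\maketitle

\tableofcontents

All algebras, categories and functors below are linear over an arbitrary field $k$.

\section{Introduction}

The noncommutative analogues of projective spaces are the categories of graded modules modulo torsion over AS-regular algebras. It is natural to ask how such a category can be recognized when no coordinate ring is given. Artin and Zhang \cite{AZ} showed how to recover a graded coordinate ring from an ample autoequivalence, and Polishchuk \cite{P} showed how to recover a coherent $\ZZ$-algebra from an ample sequence. Regularity of the resulting algebra is tied to helices, as Bondal and Polishchuk discovered \cite{BP}. These ideas led to characterizations of noncommutative projective lines by Nyman \cite{N} and of quantum projective spaces by Mori and Ueyama \cite{MU}, and then to the following theorem of Mori and Nyman.

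\begin{theorem}[{\cite[Theorems 1.2 and 6.11]{MN2}}] \label{thm.MN}
An abelian category $\sC$ is equivalent to $\tails C$, with $C$ a right coherent ASF$^{++}$-regular $\ZZ$-algebra of positive dimension and of Gorenstein parameter $\ell$, exactly when it has
\begin{enumerate}
\item[(GH1)] a canonical bimodule, and
\item[(GH2)] an ample sequence $\{E_i\}$ forming a full geometric helix of period $\ell$.
\end{enumerate}
Given $C$, one may take for $E_i$ the image of $e_{-i}C$. Given $\{E_i\}$, one may take $C=\bigoplus_{i\le j}\Hom(E_{-j},E_{-i})$. This algebra has dimension $\gldim\sC+1$, and it is right noetherian exactly when $\sC$ is noetherian.
\end{theorem}

Here (GH1) asks for an autoequivalence $-\otimes\omega_\sC$ of $\sC$ which, up to shift, induces a Serre functor on $\sD^b(\sC)$. The helix condition in (GH2) asks that $E_{i+\ell}\otimes\omega_\sC\cong E_i$, that any $\ell$ consecutive terms form a full exceptional sequence, and that $\Ext^{q}(E_i,E_j)=0$ for $q>0$ and $i\le j$.

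Theorem \ref{thm.MN} restricts the algebra in two ways. First, ASF$^{++}$-regularity includes the existence of a Nakayama isomorphism, and it is left open in \cite{MN2} whether an AS-regular $\ZZ$-algebra has one. Second, the algebra must be coherent, although the larger category $\Tails C$ makes sense without this assumption.

\begin{question} \label{quest}
Which categories are the noncommutative projective schemes of AS-regular $\ZZ$-algebras?
\end{question}

We call a sequence $\{E_i\}_{i\in\ZZ}$ of objects of an abelian category $\sC$ {\it strongly helical of period $\ell\ge1$} if
\begin{enumerate}
\item[(SH1)] any $\ell$ consecutive terms form a strong exceptional sequence, and
\item[(SH2)] the thick subcategory $\langle E_i,\dots,E_{i+\ell-1}\rangle$ of $\sD^b(\sC)$ does not depend on $i$.
\end{enumerate}
We say that it has {\it dimension $n$} if $\Ext^n(E_{i+\ell},E_i)\neq0$ for all $i$. A sequence {\it finitely generates} $\sC$ if every object is a quotient of a finite direct sum of its terms. Our main result (Theorem \ref{thm.big}, Theorem \ref{thm.small} and Proposition \ref{prop.dim}) answers Question \ref{quest}.

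\begin{theorem} \label{thm.main}
Let $\sC$ be an abelian category and let $d,\ell\ge1$.
\begin{enumerate}
\item $\sC\cong\Tails C$ for some AS-regular $\ZZ$-algebra $C$ of dimension $d$ and of Gorenstein parameter $\ell$ if and only if $\sC$ is a Grothendieck category generated by a strongly helical sequence of period $\ell$ and dimension $d-1$.
\item $\sC\cong\tails C$ for some right coherent AS-regular $\ZZ$-algebra $C$ of dimension $d$ and of Gorenstein parameter $\ell$ if and only if $\sC$ is finitely generated by a strongly helical sequence of period $\ell$ and dimension $d-1$.
\end{enumerate}
In both cases one may take $C=\bigoplus_{i\le j}\Hom(E_{-j},E_{-i})$. If $\sC$ is not a product of two nonzero abelian categories, then a strongly helical sequence which generates $\sC$ in either sense automatically has a dimension.
\end{theorem}

In (1), the objects $E_i$ are not assumed to be compact, or even finitely generated. In (2), Hom-finiteness, the canonical bimodule, ampleness, fullness and the geometric property of the helix all become conclusions (Corollary \ref{cor.GH}).

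Two further results determine how restrictive the hypotheses on $C$ in Theorem \ref{thm.MN} are. For a connected $\ZZ$-algebra, with no finiteness assumption, we prove
\[
\text{ASF}^{++}\iff\text{ASF}^{+}\iff\text{AS}\iff\text{ASF}
\]
(Theorem \ref{thm.reg}). In \cite{MN1,MN2} the forward implications were obtained for right Ext-finite algebras, and partial converses under the assumption of periodicity or of a balanced dualizing complex. Coherence, on the other hand, is a real restriction. It is automatic for $d\le2$, but it fails for some algebra of every possible type $(d,\ell)$ with $d\ge3$ (Theorem \ref{thm.coh}). G\'elinas \cite{Ge} disproved Bondal's coherence conjecture for AS-regular graded algebras in dimensions $d\ge4$, and conjectured that it holds for $d=3$. Our example shows that it does not. As in \cite{MN2} and \cite{Ge}, AS-regularity includes no growth condition, and the example has exponential growth.

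Several ingredients have precedents. For graded algebras, the relation between AS-regularity, Nakayama automorphisms and tilting theory is due to Minamoto and Mori \cite{MM}. At the level of dg categories, Okawa and Ueda (\cite{OU1}, \cite[Section 3]{OU2}) pass in both directions between AS-regular $\ZZ$-algebras and helices with $\Hom(E_i,E_j[q])=0$ for all $i<j$ and $q\ne0$. Periodicity is implicit in that correspondence, and Propositions \ref{prop.tails} and \ref{prop.AS} below are versions of it. What Theorem \ref{thm.main} adds is the identification of the abelian category, starting from vanishing conditions on only $\ell$ consecutive terms. The distinction between strong and geometric helices is made in \cite{BS}, and Bousseau \cite[Section 4]{Bo} proved that the two notions agree for sheaves on del Pezzo surfaces. Lemma \ref{lem.van} proves this in any abelian category. Other borrowed ideas are credited where they are used.

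Section 2 fixes notation. Section 3 compares the notions of regularity and computes cohomology in $\Tails C$. Section 4 develops the properties of strongly helical sequences. Section 5 proves the main theorem and ends with the results on coherence.

\section{$\ZZ$-algebras}

\subsection{Graded Modules}

We follow the conventions of \cite{MN2}. A {\it $\ZZ$-algebra} is an algebra $C=\bigoplus_{i,j\in\ZZ}C_{ij}$ with orthogonal idempotents $e_i$ such that $C_{ij}=e_iCe_j$. It is {\it locally finite} if each $C_{ij}$ is finite dimensional, and {\it connected} if $C_{ii}=k$ and $C_{ij}=0$ for $i>j$. We write $\GrMod C$ for the category of right modules $M=\bigoplus_i M_i$ with $M_i=Me_i$, and $D$ for the degreewise $k$-dual. For a bimodule, $(DM)_{ij}=D(M_{ji})$. The $\ZZ$-algebra $C(r)$ has components $C(r)_{ij}=C_{i+r,j+r}$. If $\nu:C\to C(-\ell)$ is an isomorphism, then $C(0,-\ell)_\nu$ is the bimodule with $(i,j)$-component $C_{i,j-\ell}$ and action $a\cdot x\cdot b=ax\nu(b)$.

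Let $C$ be connected. Put $P_i=e_iC$ and $Q_i=Ce_i$, and let $S_i$ be the one-dimensional right or left module in degree $i$. We have
\begin{equation} \label{eq.yoneda}
\Hom_C(P_i,M)\cong M_i,\qquad \Hom_C(M,DQ_j)\cong D(M_j),
\end{equation}
so $P_i$ is projective and $DQ_j$ is injective. A direct sum of modules $P_i$ is called {\it free}, and $\add$ denotes closure under finite direct sums. We write $\uExt^q_C(M,C)$ for the left module $\bigoplus_j\Ext^q_C(M,P_j)$, and $M^*$ for the case $q=0$. The functor $(-)^*$ is a duality between finitely generated free right and left modules, with $P_i^*=Q_i$.

By Nakayama's lemma, a module $M$ with $M_i=0$ for $i\ll0$ has a minimal free resolution $F$. Its differentials have entries in $\bigoplus_{i<j}C_{ij}$, the multiplicity of $P_j$ in $F_q$ is $\dim\Tor^C_q(M,S_j)$, and $\Ext^q_C(M,S_j)=\Hom_C(F_q,S_j)$.

The algebra $C$ is {\it right coherent} if each $S_i$ is finitely presented and every map between finitely generated free modules has finitely generated kernel.

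\subsection{Torsion}

For $M\in\GrMod C$, let $\tau(M)$ be the submodule of all $x$ such that $xC$ vanishes in large degrees. Let $\Tors C$ be the full subcategory of modules with $\tau(M)=M$. Put $P_i^m=P_i/(P_i)_{>m}$. Then $\tau(M)_i=\varinjlim_m\Hom_C(P_i^m,M)$, and hence
\begin{equation} \label{eq.loc}
\R^q\tau(M)_i=\varinjlim_m\Ext_C^q(P_i^m,M).
\end{equation}
An element $a\in C_{ij}$ acts through the left multiplication maps $a\cdot:P_j^m\to P_i^m$. The cohomology of the complex of bimodules $\R\tau(C)$ is $\R^q\tau(C)=\bigoplus_j\R^q\tau(P_j)$, with left action given by functoriality.

Suppose that each $S_i$ has a resolution by finitely generated free modules. Then $\Tors C$ is a localizing subcategory \cite[Lemma 3.7]{MN2}, and $\Tails C:=\GrMod C/\Tors C$ is a Grothendieck category. We write $\pi$ for the quotient functor, $\omega$ for its right adjoint, and $\cP_i=\pi P_i$. If $C$ is right coherent, then $\tails C$ is the quotient of the category of finitely presented modules by the finite dimensional ones, and $\sD^b(\tails C)\to\sD(\Tails C)$ is fully faithful \cite[Lemma 3.11]{MN2}.

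\section{AS-regular $\ZZ$-algebras}

\subsection{Resolutions of the Simple Modules}

\begin{definition}[{\cite[Section 4]{MN2}}]
Let $C$ be a connected $\ZZ$-algebra. Consider the following conditions, in which $i$ and $j$ range over $\ZZ$.
\begin{itemize}
\item (ASR1): $\pd S_i=d$.
\item (ASR2): $\Ext^q_C(S_i,P_j)$ is $k$ if $(q,j)=(d,i+\ell)$, and is zero otherwise.
\item (ASF1): $\sup_i\pd S_i=d$.
\item (ASF2): $\R\tau(P_j)\cong DQ_{j-\ell}[-d]$.
\item (ASF2$^+$): $e_iD\R\tau(C)\cong P_{i+\ell}[d]$.
\item (ASF2$^{++}$): $D\R\tau(C)\cong C(0,-\ell)_\nu[d]$ in the derived category of bimodules, for some isomorphism $\nu:C\to C(-\ell)$ (a {\it Nakayama isomorphism}).
\end{itemize}
The algebra $C$ is {\it ASF-regular} if it satisfies (ASF1) and (ASF2). A locally finite $C$ is {\it AS-regular} if it satisfies (ASR1) and (ASR2), {\it ASF$^+$-regular} if it satisfies (ASF1), (ASF2) and (ASF2$^+$), and {\it ASF$^{++}$-regular} if it satisfies (ASF1) and (ASF2$^{++}$). The integers $d$ and $\ell$ are the {\it dimension} and the {\it Gorenstein parameter}, and we call $(d,\ell)$ the {\it type}.
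\end{definition}

The finiteness assertion of the next lemma is the analogue of \cite[Proposition 3.1]{SZ}.

\begin{lemma} \label{lem.res}
Let $C$ be a connected $\ZZ$-algebra satisfying (ASR1) and (ASR2), and let $F$ be the minimal free resolution of $S_i$.
\begin{enumerate}
\item Each $F_q$ is finitely generated, and $C$ is locally finite.
\item $F^*$ is a minimal free resolution of the left module $S_{i+\ell}$.
\item $F_0=P_i$, $F_d=P_{i+\ell}$, and $F_q\in\add\{P_j\}_{i<j<i+\ell}$ for $0<q<d$. Moreover $\ell\ge d$.
\item $\Tor^C_q(M,S_{i+\ell})\cong\Ext_C^{d-q}(S_i,M)$ for all $M\in\GrMod C$ and all $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\Ext^d_C(S_i,-)$ is right exact, so $\Hom_C(F_d,S_j)=\Ext^d_C(S_i,S_j)$ is a quotient of $\Ext^d_C(S_i,P_j)$. As $F_d\neq0$, this gives $F_d=P_{i+\ell}$.

Suppose that $0<q<d$ and that $F_{q+1}$ is finitely generated but $F_q$ is not. The image of $F_{q+1}$ lies in finitely many summands of $F_q$, so the projection $p:F_q\to P_j$ onto some other summand is a cocycle. By (ASR2), $p$ factors through $F_q\to F_{q-1}$. By minimality its image lies in $(P_j)_{>j}$, which is absurd. Thus every $F_q$ is finitely generated. In particular $(P_i)_{>i}$ is finitely generated. So for $j>i$ the space $C_{ij}$ is a quotient of a finite sum of spaces $C_{aj}$ with $a>i$, and local finiteness follows by induction on $j-i$. This proves (1).

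Part (2) now restates (ASR2). By minimality, $F_q$ is generated in degrees $\ge i+q$, and $F_q^*$ is generated in degrees $\le i+\ell-(d-q)$. This gives (3). Part (4) follows from (2) and $M\otimes_CF^*\cong\Hom_C(F,M)$.
\end{proof}

By the horseshoe lemma, every finite dimensional left or right module over such an algebra has a resolution of length $d$ by finitely generated free modules.

\subsection{The Nakayama Isomorphism}

The proof below starts from the duality on modules of finite length studied by Mart\'inez-Villa and Solberg \cite{MS}. See \cite[Theorem 3.7]{HTVZ} for a related result on coalgebras.

\begin{theorem} \label{thm.reg}
For a connected $\ZZ$-algebra $C$, the properties of being AS-regular, ASF-regular, ASF$^+$-regular and ASF$^{++}$-regular of type $(d,\ell)$ are equivalent. In particular, each of them implies $C\cong C(\ell)$.
\end{theorem}

\begin{proof}
Forgetting one of the two actions in (ASF2$^{++}$) gives (ASF2$^+$) and (ASF2), so ASF$^{++}\Rightarrow$ ASF$^+\Rightarrow$ ASF.

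\smallskip
ASF $\Rightarrow$ AS: The subcategory $\Tors C$ is closed under submodules, quotients and direct sums. So it is abelian, its inclusion is exact, and the right adjoint $\tau$ sends injective modules to injective objects of $\Tors C$. Let $I$ be an injective resolution of $P_j$. Then $\tau(I)$ is a bounded below complex of injective objects of $\Tors C$. Its only cohomology is $DQ_{j-\ell}$, in degree $d$, which is also injective in $\Tors C$. Hence $\tau(I)$ is homotopy equivalent to $DQ_{j-\ell}[-d]$, and
\[
\Hom_C(S_i,I)=\Hom_C(S_i,\tau(I))\simeq\Hom_C(S_i,DQ_{j-\ell})[-d].
\]
By \eqref{eq.yoneda}, this is (ASR2). Together with (ASF1) it gives (ASR1), and $C$ is locally finite by Lemma \ref{lem.res}.

\smallskip
AS $\Rightarrow$ ASF$^{++}$: Let $\sF$ be the category of finite dimensional right modules. By induction on length, for $V\in\sF$ the module $\uExt^q_C(V,C)$ vanishes for $q\ne d$ and is finite dimensional for $q=d$. By Lemma \ref{lem.res} (2), the same holds for left modules. If $G$ is a finitely generated free resolution of $V$ of length $d$, then $G^*$ resolves $\uExt^d_C(V,C)$ and $G^{**}=G$. So $\uExt^d_C(-,C)$ is a duality between finite dimensional right and left modules, and
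\[
\Phi:=D\uExt_C^d(-,C):\sF\to\sF
\]
is an exact autoequivalence with $\Phi(S_i)\cong S_{i+\ell}$. Fix such an isomorphism $\theta_i$ for each $i$.

Let $\sF_m\subset\sF$ consist of the modules vanishing in degrees $>m$. Looking at composition factors, we see that $\Phi$ restricts to an equivalence $\sF_m\to\sF_{m+\ell}$. For $m\ge i$, the module $P_i^m$ is the projective cover of $S_i$ in $\sF_m$. Hence $\theta_i$ lifts to an isomorphism
\[
\theta_i^m:\Phi(P_i^m)\to P_{i+\ell}^{m+\ell}.
\]
Each of these modules is generated by its one-dimensional component of degree $i+\ell$, on which $\theta_i^m$ is prescribed by $\theta_i$. Therefore the $\theta_i^m$ commute with the maps induced by the projections $P_i^{m+1}\to P_i^m$.

By \eqref{eq.loc}, $\R^q\tau(C)=0$ for $q\neq d$, and the bimodule $\Omega:=D\R^d\tau(C)$ satisfies
\[
e_i\Omega=\varprojlim_m\Phi(P_i^m)\cong\varprojlim_mP_{i+\ell}^{m+\ell}=P_{i+\ell},
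\]
the limits being taken degreewise. Left multiplication by $a\in C_{ij}$ is a map $e_j\Omega\to e_i\Omega$ of right modules. Under these isomorphisms it becomes left multiplication by a unique $\mu(a)\in C_{i+\ell,j+\ell}$, and $\mu:C\to C(\ell)$ is a homomorphism of $\ZZ$-algebras. For $i\le j\le m$, its restriction to $C_{ij}$ is the composite
\[
C_{ij}=\Hom_C(P_j^m,P_i^m)\xrightarrow{\ \Phi\ }\Hom_C(\Phi P_j^m,\Phi P_i^m)\cong\Hom_C(P_{j+\ell}^{m+\ell},P_{i+\ell}^{m+\ell})=C_{i+\ell,j+\ell},
\]
so $\mu$ is bijective. We have identified $\Omega_{ij}$ with $C_{i+\ell,j}$, with action $a\cdot x\cdot b=\mu(a)xb$. Put $\nu=\mu^{-1}:C\to C(-\ell)$. Since $\nu(\mu(a)xb)=a\nu(x)\nu(b)$, the map $x\mapsto\nu(x)$ is an isomorphism of bimodules $\Omega\to C(0,-\ell)_\nu$.
\end{proof}

\subsection{Noncommutative Projective $\ZZ$-schemes}

The following lemma is well known (cf.\ \cite[Section 4.1]{BV}, \cite[Lemma 3.12]{MN2}). We prove it to make clear that coherence is not needed.

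\begin{lemma} \label{lem.coho}
Let $C$ be AS-regular of dimension $d\ge1$. The functors $\R^q\tau$ commute with direct limits. For $M\in\GrMod C$ there are a natural exact sequence
\[
0\to\tau(M)_a\to M_a\to\Hom(\cP_a,\pi M)\to\R^1\tau(M)_a\to0
\]
and isomorphisms $\Ext^q(\cP_a,\pi M)\cong\R^{q+1}\tau(M)_a$ for $q\ge1$. Moreover, $\Ext^q(\cP_a,-)=0$ for $q\ge d$.
\end{lemma}

\begin{proof}
Each $P_a^m$ has a finitely generated free resolution of length $d$. By \eqref{eq.loc}, $\R^q\tau$ commutes with direct limits and vanishes for $q>d$. If $V_{>m}=0$, then $\Ext^q_C((P_a)_{>m},V)=0$ for all $q$, so $\Ext^q_C(P_a^m,V)=0$ for $q>0$. Hence finite dimensional modules are $\tau$-acyclic. So are torsion modules, being direct limits of these.

Let $J$ be an injective resolution of $\pi M$. The terms of $\omega J$ are injective and torsion-free, so $\R\tau(\omega J)=0$. The cone $N$ of $M\to\omega J$ is bounded below and has torsion cohomology, so $N\cong\R\tau(N)\cong\R\tau(M)[1]$. We obtain a triangle $\R\tau(M)\to M\to\omega J$. Since $(\omega J)_a=\Hom(\cP_a,J)$, its cohomology sequence gives the remaining assertions.
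\end{proof}

Recall that $E_1,\dots,E_\ell$ is a {\it strong exceptional sequence} if $\End(E_s)=k$ for all $s$, and $\Ext^q(E_s,E_t)=0$ unless $q=0$ and $s\le t$.

\begin{proposition} \label{prop.tails}
Let $C$ be AS-regular of type $(d,\ell)$ with $d\ge1$. Then $\{\cP_{-i}\}_{i\in\ZZ}$ is strongly helical of period $\ell$ and dimension $d-1$, it generates $\Tails C$, and $C\cong\bigoplus_{i\le j}\Hom(\cP_j,\cP_i)$. If $C$ is right coherent, then this sequence is also strongly helical of dimension $d-1$ in $\tails C$, and it finitely generates $\tails C$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm.reg}, $\R\tau(P_b)_a\cong D(C_{a,b-\ell})[-d]$. For $b<a+\ell$ this vanishes, so Lemma \ref{lem.coho} shows that $\pi:C_{ba}\to\Hom(\cP_a,\cP_b)$ is bijective and that $\Ext^q(\cP_a,\cP_b)=0$ for $q>0$. This gives (SH1) and the description of $C$. For $b=a+\ell$, the same lemma gives $\Ext^{d-1}(\cP_a,\cP_{a+\ell})\neq0$.

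Applying $\pi$ to the resolution of $S_i$ gives an exact sequence $0\to\cP_{i+\ell}\to\cdots\to\cP_i\to0$ with inner terms in $\add\{\cP_j\}_{i<j<i+\ell}$. Hence $\langle\cP_i,\dots,\cP_{i+\ell-1}\rangle=\langle\cP_{i+1},\dots,\cP_{i+\ell}\rangle$, which is (SH2). If $C$ is right coherent, these sequences lie in $\tails C$, and Ext groups in $\tails C$ agree with those in $\Tails C$. The claims about generation follow from the corresponding facts for modules.
\end{proof}

\section{Strongly Helical Sequences}

\subsection{C-construction}

Given a sequence $\{E_i\}_{i\in\ZZ}$ in an abelian category $\sC$, we write
\[
L_a:=E_{-a},\qquad \widetilde C:=\bigoplus_{i,j}\Hom(L_j,L_i),\qquad C:=\bigoplus_{i\le j}\Hom(L_j,L_i).
\]
In the notation of \cite{MN2}, $\widetilde C=C(\sC,\{E_i\})$ and $C=C(\sC,\{E_i\})_{\ge0}$. The sequence is {\it ample} if
\begin{enumerate}
\item[(A1)] for each $m$, every object is a quotient of an object of $\add\{L_a\}_{a\ge m}$, and
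\item[(A2)] for each epimorphism $f$, the map $\Hom(L_a,f)$ is surjective for $a\gg0$.
\end{enumerate}
We will use three known results.

\begin{theorem}[{\cite[Proposition 2.3, Theorem 2.4]{P}; see \cite[Theorem 5.8]{MN2}}] \label{thm.P}
If $\sC$ is Hom-finite, $\{E_i\}$ is ample and $\End(E_i)=k$ for all $i$, then $C$ is right coherent and there is an equivalence $\sC\to\tails C$ sending $L_a$ to $\cP_a$.
\end{theorem}

\begin{theorem}[{Gabriel--Popescu; \cite{Mit}, \cite[III.2]{Ga}}] \label{thm.GP}
If $\sC$ is a Grothendieck category generated by $\{E_i\}$, then $\Gamma=\bigoplus_a\Hom(L_a,-):\sC\to\GrMod\widetilde C$ is fully faithful. It has an exact left adjoint $T$, which induces an equivalence $\GrMod\widetilde C/\Ker T\to\sC$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 8.6.5 and 15.3.1]{KS}}] \label{thm.ind}
If $\sC$ is essentially small, then $\Ind\sC$ is a Grothendieck category generated by $\sC$. The embedding of $\sC$ is exact, and $\sD^b(\sC)\to\sD^b(\Ind\sC)$ is fully faithful.
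\end{theorem}

\subsection{Vanishing and Duality}

For the rest of this section, $\{E_i\}$ is strongly helical of period $\ell$, and $\sT\subset\sD^b(\sC)$ is the thick subcategory in (SH2). We write $\Hom^\bullet(X,Y)=\bigoplus_q\Hom(X,Y[q])$. Condition (SH1) says that $\End(L_a)=k$ and that
\begin{equation} \label{eq.SH}
\text{for }|a-b|<\ell,\quad\Ext^q(L_a,L_b)=0\ \text{ unless }q=0\text{ and }b\le a.
\end{equation}
The space $\Hom^\bullet(L_a,X)$ is finite dimensional for every $X\in\sT$, because it is $k$ for $X=L_a$ and zero for $X=L_{a+1},\dots,L_{a+\ell-1}$.

The next lemma realizes the usual mutation of $L_i$ through $L_{i+1},\dots,L_{i+\ell-1}$ (cf.\ \cite{BP}) by an exact sequence in $\sC$.

\begin{lemma} \label{lem.seq}
For each $i$ there are an integer $n_i\ge0$ and an exact sequence
\[
Z_i:\qquad 0\to L_{i+\ell}\to Y_{n_i}\to\cdots\to Y_1\to L_i\to0
\]
in $\sC$ with $Y_1,\dots,Y_{n_i}\in\add\{L_a\}_{i<a<i+\ell}$. (For $n_i=0$ this means $L_{i+\ell}\cong L_i$.) Moreover, $\Ext^q(L_i,L_{i+\ell})$ is $k$ for $q=n_i$ and is zero otherwise.
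\end{lemma}

\begin{proof}
There are no higher extensions among $L_i,\dots,L_{i+\ell-1}$. So morphisms in $\sD^b(\sC)$ between bounded complexes of finite sums of these objects are homotopy classes of chain maps.

Put $U=\bigoplus_{i<a<i+\ell}L_a$. The algebra $\End(U)$ is finite dimensional and triangular with diagonal entries $k$. So it has finite global dimension, and its indecomposable projective modules are the $\Hom(U,L_a)$ with $i<a<i+\ell$. The minimal projective resolution of the module $\Hom(U,L_i)$, with its augmentation, is therefore $\Hom(U,Y)$ for a complex
\[
Y=(Y_m\to\cdots\to Y_1\to Y_0=L_i),\qquad Y_m\neq0,
\]
with $Y_q\in\add\{L_a\}_{i<a<i+\ell}$ for $q>0$. We place $Y_q$ in cohomological degree $-q$. If $\Hom(U,L_i)=0$, then $m=0$. By construction $\Hom^\bullet(U,Y)=0$, and by \eqref{eq.SH} $\Hom^\bullet(L_i,U)=0$. The cone of $L_i\to Y$ lies in $\langle U\rangle$, so
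\begin{equation} \label{eq.Y}
\Hom^\bullet(Y,Y)\cong\Hom^\bullet(L_i,Y)\cong\Hom^\bullet(L_i,L_i)=k.
\end{equation}

Consider the evaluation map
\[
\bigoplus_q\Hom(L_{i+\ell}[q],Y)\otimes_kL_{i+\ell}[q]\to Y,
\]
whose source is a finite sum. It becomes an isomorphism after applying $\Hom^\bullet(L_{i+\ell},-)$, and $\Hom^\bullet(U,-)$ kills its source and its target. Its cone lies in $\sT=\langle U,L_{i+\ell}\rangle$, and hence is zero. By \eqref{eq.Y} there is exactly one summand, so $Y\cong L_{i+\ell}[n]$ for some $n$.

If $m=0$, then $n=0$ since $Y\in\sC$. Let $m\ge1$. The map $Y_m\to Y_{m-1}$ is not a split monomorphism: this follows from minimality if $m\ge2$, and from $\Hom(L_i,U)=0$ if $m=1$. So the projection $Y\to Y_m[m]$ is not null-homotopic, and $\Ext^{m-n}(L_{i+\ell},Y_m)\neq0$. By \eqref{eq.SH}, $n=m$. In both cases the only cohomology of $Y$ is $L_{i+\ell}$, at the left end. This gives $Z_i$ with $n_i=m$. The last assertion follows from \eqref{eq.Y}.
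\end{proof}

In particular, the sequence has dimension $n$ if and only if $n_i=n$ for all $i$.

\begin{lemma} \label{lem.van}
If $b<a+\ell$, then $\Hom(L_a,L_b)=C_{ba}$ and $\Ext^q(L_a,L_b)=0$ for $q\neq0$.
\end{lemma}

\begin{proof}
The first claim is the definition of $C$ if $b\le a$, and both sides vanish if $a<b<a+\ell$. For the second, we may assume $q>0$. Fix $a$ and use descending induction on $b$. For $b>a-\ell$ the claim is \eqref{eq.SH}. If $b\le a-\ell$, then all terms of $Z_b$ other than the last are sums of objects $L_c$ with $b<c\le a$. By induction and dimension shifting, $\Ext^q(L_a,L_b)\cong\Ext^{q+n_b}(L_a,L_{b+\ell})=0$.
\end{proof}

\begin{lemma} \label{lem.dual}
There is an isomorphism $\Hom(X,L_{a+\ell}[n_a])\cong D\Hom(L_a,X)$, natural in $X\in\sT$.
\end{lemma}

\begin{proof}
Composition, with values in $\Hom(L_a,L_{a+\ell}[n_a])\cong k$, defines a morphism between these two cohomological functors. It is an isomorphism on all shifts of $L_a$ by Lemma \ref{lem.seq}. Both functors vanish on all shifts of $L_b$ for $a<b<a+\ell$ by \eqref{eq.SH}. These objects generate $\sT$.
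\end{proof}

\subsection{Regularity}

\begin{proposition} \label{prop.AS}
Suppose that the sequence has dimension $n$.
\begin{enumerate}
\item $C$ is AS-regular of type $(n+1,\ell)$.
\item If $n\ge1$, then $C=\widetilde C$, and there are isomorphisms of right $C$-modules
\[
\bigoplus_c\Ext^q(L_c,L_b)\cong\begin{cases}P_b&\text{if }q=0,\\ DQ_{b-\ell}&\text{if }q=n,\\ 0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The algebra $C$ is connected and locally finite. By Lemma \ref{lem.van}, the differentials of $Z_i$ are matrices over $C$. Replacing each $L_c$ by $P_c$ thus gives a complex
\[
F:\qquad0\to P_{i+\ell}\to F_n\to\cdots\to F_1\to P_i\to0.
\]
For $a>i$, Lemma \ref{lem.van} shows that the degree $a$ part of $F$ is $\Hom(L_a,Z_i)$, and that $\Ext^{>0}(L_a,-)$ vanishes on all terms of the bounded exact complex $Z_i$. So $F$ is exact in degrees $a>i$. In degrees $a\le i$ its only nonzero component is $(P_i)_i=k$. Hence $F$ is a projective resolution of $S_i$.

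Similarly, for $b<i+\ell$ we have $\Hom_C(F,P_b)=\Hom(Z_i,L_b)$, and $\Ext^{>0}(-,L_b)$ vanishes on all terms of $Z_i$. So this complex is exact. For $b>i+\ell$ the complex $\Hom_C(F,P_b)$ is zero, and for $b=i+\ell$ it is $k$ in degree $n+1$. This proves (ASR2), and (ASR1) follows.

(2) Put $a=b-\ell$. If $c>a$, then $\Hom^\bullet(L_c,L_b)=C_{bc}$ by Lemma \ref{lem.van}. If $c\le a$, then $\Ext^q(L_c,L_b)\cong D\Ext^{n-q}(L_a,L_c)$ by Lemma \ref{lem.dual}, and this vanishes for $q\neq n$ by Lemma \ref{lem.van}. As $n\ge1$, we obtain $C=\widetilde C$ and the formula for $q\neq n$. Finally, $\Ext^n(L_c,L_b)\cong D\Hom(L_a,L_c)=(DQ_a)_c$, naturally in $L_c$.
\end{proof}

\begin{proposition} \label{prop.dim}
Suppose that the sequence finitely generates $\sC$, or that $\sC$ is a Grothendieck category generated by it. If $\sC$ is not a product of two nonzero abelian categories, then the sequence has a dimension.
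\end{proposition}

\begin{proof}
We first show that $\Hom(L_a,L_b)\ne0$ implies $n_a=n_b$. Two applications of Lemma \ref{lem.dual} give
\[
\Ext^{n_a}(L_b,L_{a+\ell})\neq0\quad\text{and}\quad\Ext^{n_b-n_a}(L_{a+\ell},L_{b+\ell})\neq0.
\]
If $b<a+\ell$, the second statement and Lemma \ref{lem.van} give $n_a=n_b$. If $b\ge a+\ell$, the first gives $n_a=0$. Then $L_a\cong L_{a+\ell}$ and $\Hom(L_b,L_a)\neq0$, so the previous case applies with $a$ and $b$ exchanged.

Now split the indices into those with $n_a=n_0$ and the rest. We use a prime for direct sums of objects $L_a$ of the first kind and for their quotients, and a double prime for the second kind. Sums are finite in the finitely generated case. There are no nonzero maps between sums of different kinds; in the Grothendieck case, this uses that a direct sum embeds in the product. Every object is the cokernel of a map between sums, so it has the form $X'\oplus X''$.

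Let $f:X'\to X''$ be a morphism, and choose epimorphisms $G'\to X'$ and $G''\to X''$ from sums. Cover $G'\times_{X''}G''$ by a sum $H'\oplus H''$. The epimorphism $H'\oplus H''\to G'$ vanishes on $H''$, so $H'\to X'$ is an epimorphism. Its composite with $f$ factors through $H'\to G''$, which is zero. Hence $f=0$, and likewise $\Hom(X'',X')=0$. Thus $\sC$ is a product of two categories. The first is nonzero, so the second is zero, and $n_a=n_0$ for all $a$.
\end{proof}

\section{A Categorical Characterization}

\subsection{The Main Theorem}

The ``only if'' parts of Theorem \ref{thm.main} are contained in Proposition \ref{prop.tails}, and its last assertion is Proposition \ref{prop.dim}. The next two theorems complete the proof.

\begin{theorem} \label{thm.big}
Let $\sC$ be a Grothendieck category generated by a strongly helical sequence of period $\ell$ and dimension $d-1$. Then $C$ is AS-regular of type $(d,\ell)$, and there is an equivalence $\Tails C\to\sC$ sending $\cP_a$ to $L_a$.
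\end{theorem}

\begin{proof}
Regularity is Proposition \ref{prop.AS} (1). Let $\Gamma$ and $T$ be as in Theorem \ref{thm.GP}, so that $T\Gamma\cong\mathrm{id}$.

Suppose first that $d=1$. Then $L_a\cong L_{a+\ell}$ for all $a$, so by \eqref{eq.SH} we have $\Hom(L_a,L_b)=0$ unless $a\equiv b\pmod\ell$. Hence $\GrMod\widetilde C\cong(\Mod k)^\ell$, with simple objects $\Gamma L_0,\dots,\Gamma L_{\ell-1}$. None of these is killed by $T$, so $\Ker T=0$ and $\sC\cong(\Mod k)^\ell$. By Proposition \ref{prop.tails}, the same argument applies to $\Tails C$ and the objects $\cP_a$. This gives the equivalence.

Now let $d\ge2$, so that $C=\widetilde C$ and $\Gamma L_a=P_a$. We must show that $\Ker T=\Tors C$. By the proof of Proposition \ref{prop.AS}, $S_i$ is the cokernel of $\Gamma Y_1\to\Gamma L_i$, where $Y_1\to L_i$ is the epimorphism in $Z_i$. So $T(S_i)=0$. Since $T$ is exact and preserves direct limits, $\Tors C\subset\Ker T$.

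Suppose that some $N\in\Ker T$ is not torsion. Then $N/\tau(N)$ is nonzero and torsion-free, since $\Tors C$ is closed under extensions. Let $M$ be a submodule of it generated by a nonzero homogeneous element. Then $T(M)=0$ and $\Hom_C(S_i,M)=0$ for all $i$. By Lemma \ref{lem.res} (4), $\Tor^C_q(M,S_j)=0$ for all $j$ and all $q\ge d$. As $M$ has a minimal free resolution, $\pd M<d$.

Let $J$ be an injective resolution of $L_b$ in $\sC$. Since $T$ is exact, $\Gamma J$ is a complex of injective modules, so
\[
\R\Hom_C(M,\Gamma J)=\Hom_\sC(TM,J)=0.
\]
By Proposition \ref{prop.AS} (2), truncation of $\Gamma J$ gives a triangle
\[
P_b\to\Gamma J\to DQ_{b-\ell}[1-d]\to P_b[1].
\]
It follows that
\[
D(M_{b-\ell})\cong\Hom_C(M,DQ_{b-\ell})\cong\Ext^d_C(M,P_b)=0.
\]
This holds for every $b$, so $M=0$, a contradiction.
\end{proof}

\begin{theorem} \label{thm.small}
Let $\sC$ be an abelian category finitely generated by a strongly helical sequence of period $\ell$ and dimension $d-1$. Then $\sC$ is Hom-finite, the sequence is ample, $C$ is right coherent and AS-regular of type $(d,\ell)$, and there is an equivalence $\sC\to\tails C$ sending $L_a$ to $\cP_a$. Moreover, $\Ind\sC\cong\Tails C$.
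\end{theorem}

\begin{proof}
Every object is the cokernel of a map in $\add\{L_a\}$, so $\sC$ is essentially small. By Theorem \ref{thm.ind}, the sequence generates $\Ind\sC$ and is strongly helical there, of the same dimension. By Theorem \ref{thm.big}, $C$ is AS-regular and $\Ind\sC\cong\Tails C$. Lemma \ref{lem.coho} now shows that $\Ext^q_\sC(L_a,-)=0$ for all $a$ and all $q\ge d$.

We claim that for each $q\ge1$ and $X\in\sC$, we have $\Ext^q(L_a,X)=0$ for $a\gg0$. Choose an exact sequence $0\to K\to G\to X\to0$ with $G\in\add\{L_b\}$. For $a\gg0$, Lemma \ref{lem.van} gives $\Ext^q(L_a,G)=0$, so $\Ext^q(L_a,X)$ embeds in $\Ext^{q+1}(L_a,K)$. The claim follows by descending induction on $q$. The case $q=1$ gives (A2).

The sequence $Z_i$ exhibits $L_i$ as a quotient of an object of $\add\{L_a\}_{a>i}$. Iterating this gives (A1). For $a\gg0$, the space $\Hom(L_a,X)$ is a quotient of $\Hom(L_a,G)$, and so is finite dimensional. By (A1), for any $X'$ the space $\Hom(X',X)$ embeds in a finite sum of such spaces. Thus $\sC$ is Hom-finite, and Theorem \ref{thm.P} applies.
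\end{proof}

Theorem \ref{thm.MN} has not been used so far. Combining it with the above gives the following.

\begin{corollary} \label{cor.GH}
For a sequence $\{E_i\}$ in an abelian category $\sC$, the following are equivalent.
\begin{enumerate}
\item The sequence finitely generates $\sC$, and is strongly helical of period $\ell$ and of some dimension $n$.
\item $\sC$ is Hom-finite and satisfies (GH1), and the sequence satisfies (GH2).
\end{enumerate}
In this case $n=\gldim\sC$, and $C$ is right noetherian if and only if $\sC$ is noetherian.
\end{corollary}

\begin{proof}
Assume (2). Conditions (SH1), (SH2) and finite generation are contained in (GH2). If $-\otimes\omega_\sC[n]$ is the Serre functor, then $\Ext^n(E_{i+\ell},E_i)\cong D\End(E_{i+\ell})\ne0$. So (1) holds.

Assume (1). By Theorem \ref{thm.small} we may take $\sC=\tails C$ and $E_i=\cP_{-i}$, with $C$ right coherent and AS-regular of dimension $n+1$. By Theorem \ref{thm.reg}, $C$ is ASF$^{++}$-regular. Theorem \ref{thm.MN} now gives (2) and the last sentence.
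\end{proof}

Coherence can be read off from the category $\Tails C$. So the non-coherent algebras constructed below give categories which arise from no right coherent AS-regular $\ZZ$-algebra.

\begin{corollary}
An AS-regular $\ZZ$-algebra $C$ of positive dimension is right coherent if and only if $\Tails C$ is locally coherent.
\end{corollary}

\begin{proof}
If $C$ is right coherent, then $\Tails C\cong\Ind(\tails C)$ by Proposition \ref{prop.tails} and Theorem \ref{thm.small}. Conversely, suppose that $\Tails C=\Ind\sC$, where the subcategory $\sC$ of finitely presented objects is abelian. By Lemma \ref{lem.coho}, $\Hom(\cP_a,\pi(-))$ commutes with direct limits. Every direct system in $\Tails C$ lifts to $\GrMod C$ via $\omega$, so $\cP_a\in\sC$. As in Proposition \ref{prop.tails}, $\{\cP_{-i}\}$ is then a strongly helical sequence in $\sC$ which has a dimension and finitely generates $\sC$. By Theorem \ref{thm.small}, $C$ is right coherent.
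\end{proof}

\begin{remark}
Neither of the two conditions on the sequence can be omitted from Theorem \ref{thm.main} (2).
\begin{enumerate}
\item Let $0\to U\to V\to W\to0$ be the nonsplit sequence of indecomposable representations of the quiver $\bullet\to\bullet$. The sequence $\dots,U,V,W,U,V,W,\dots$ finitely generates the category of finite dimensional representations, and consecutive pairs are full exceptional sequences. The pair $(W,U)$ is not strong. This indecomposable category is not of the form $\tails C$ with $C$ right coherent and AS-regular. Indeed, $\tails C$ is semisimple if $d=1$, and has infinitely many indecomposable objects if $d\ge2$, by Proposition \ref{prop.AS} (2).
\item On the plane conic $xy=0$, the sheaves $\cO(i)$ finitely generate the category of coherent sheaves. They satisfy (SH1) with $\ell=1$, and $\Ext^1(\cO(i+1),\cO(i))\neq0$. But the category has infinite global dimension.
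\end{enumerate}
\end{remark}

\subsection{Coherence}

Recall from Lemma \ref{lem.res} that an AS-regular $\ZZ$-algebra has $\ell\ge d$.

\begin{theorem} \label{thm.coh}
\leavevmode
\begin{enumerate}
\item Every AS-regular $\ZZ$-algebra of dimension $d\le2$ is right coherent.
\item Whenever $\ell\ge d\ge3$, there is an AS-regular $\ZZ$-algebra of type $(d,\ell)$ which is not right coherent. It can be chosen to come from a connected graded algebra.
\end{enumerate}
\end{theorem}

For graded algebras, part (1) is due to Piontkovski \cite{Pi}; see also \cite[Section 4]{MM}. We give a direct argument.

\begin{proof}[Proof of Theorem \ref{thm.coh} (1)]
The $S_i$ are finitely presented by Lemma \ref{lem.res}. By Schanuel's lemma, it suffices to show that the minimal free resolution of a finitely presented module $M$ has finitely generated terms. By Lemma \ref{lem.res} (4), each $\Tor^C_q(M,S_j)$ is finite dimensional, and it is zero for $q>d$. It is also zero for $j\ll0$, and for $j\gg0$ if $q\le1$. So we may assume $d=2$, and we must show that $\Tor^C_2(M,S_{m+\ell})\cong\Hom_C(S_m,M)$ vanishes for $m\gg0$.

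For $m\gg0$ we have $\Ext^1_C(S_m,M)\cong\Tor_1^C(M,S_{m+\ell})=0$. Hence the sequence
\[
0\to\Hom_C(M_m\otimes_kS_m,M)\to\Hom_C(M_{\ge m},M)\to\Hom_C(M_{\ge m+1},M)\to0
\]
is exact. The module $M/M_{\ge m}$ is finite dimensional, hence finitely presented, so $M_{\ge m}$ is finitely generated. The dimensions of the middle terms are therefore finite. They are non-increasing in $m$, and so are eventually constant. From then on the left term is zero, which forces $\Hom_C(S_m,M)=0$.
\end{proof}

For part (2) we start from $B=k\langle x_1,x_2\rangle\otimes k\langle y_1,y_2\rangle$, which is well known not to be coherent; compare Roos's bad Koszul algebra \cite{R1}. We adjoin one generator for each relation of $B$, as in Keller's Calabi--Yau completion \cite{Ke}. The Koszul dual operation is a trivial extension, a familiar way to carry homological pathologies over to Gorenstein rings of socle degree three (cf.\ \cite{R2}).

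Let $A$ be the algebra with eight generators $x_i,y_j,z_{ij}$, where $i,j\in\{1,2\}$, and eight relations
\[
r_{z_{ij}}=x_iy_j-y_jx_i,\qquad r_{x_i}=\sum_j(y_jz_{ij}-z_{ij}y_j),\qquad r_{y_j}=\sum_i(z_{ij}x_i-x_iz_{ij}).
\]
With $v$ running over the generators, we have in the free algebra
\begin{equation} \label{eq.w}
\sum_vv\,r_v=\sum_vr_v\,v=w,
\end{equation}
where
\[
w=\sum_{i,j}(x_iy_jz_{ij}+y_jz_{ij}x_i+z_{ij}x_iy_j-y_jx_iz_{ij}-x_iz_{ij}y_j-z_{ij}y_jx_i).
\]

\begin{lemma} \label{lem.A}
With all generators in degree one, $A$ is a Koszul AS-regular graded algebra of dimension $3$ and of Gorenstein parameter $3$.
\end{lemma}

\begin{proof}
Order words by length and then lexicographically, with
\[
x_1>x_2>z_{11}>z_{12}>z_{21}>z_{22}>y_1>y_2.
\]
The leading words of $r_{z_{ij}}$, $r_{x_i}$, $r_{y_j}$ are $x_iy_j$, $z_{i1}y_1$, $x_1z_{1j}$, respectively. Their only overlap is $x_1z_{11}y_1$. Identity \eqref{eq.w} expresses $x_1r_{x_1}-r_{y_1}y_1$ as a combination of the other elements $vr_v$ and $r_vv$, all of which have leading words smaller than $x_1z_{11}y_1$. By the diamond lemma \cite[Theorem 1.2]{Be}, the words containing none of the eight leading words form a basis of $A$.

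Let $h(t)$ be the Hilbert series of $A$, and let $h_v$ count the basis words beginning with $v$. Then $h_v=t(h-\sum h_u)$, the sum being over those $u$ for which $vu$ is a leading word. This gives
\[
h_{y_j}=h_{z_{i2}}=th,\quad h_{z_{i1}}=(t-t^2)h,\quad h_{x_2}=(t-2t^2)h,\quad h_{x_1}=(t-4t^2+t^3)h.
\]
Since $h=1+\sum_vh_v$, we get $h=(1-8t+8t^2-t^3)^{-1}$.

Let $\mathbf v$ be the column of generators, and write $w=\mathbf v^{T}\mathbf m\,\mathbf v$ with $\mathbf m$ a matrix of linear forms. By \eqref{eq.w}, the entries of both $\mathbf m\mathbf v$ and $\mathbf v^{T}\mathbf m$ are the relations $r_v$. So left multiplication defines a complex of right modules
\begin{equation} \label{eq.res}
0\to A(-3)\xrightarrow{\ \mathbf v\ }A(-2)^8\xrightarrow{\ \mathbf m\ }A(-1)^8\xrightarrow{\ \mathbf v^{T}\ }A\to k\to0.
\end{equation}
It is exact at $k$, $A$ and $A(-1)^8$, since this part comes from the presentation of $A$. No leading word begins with $y_1$, so left multiplication by $y_1$ is injective, and the complex is exact at $A(-3)$. The formula for $h$ then forces exactness at $A(-2)^8$.

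The $A$-dual of this resolution is given by right multiplication by $\mathbf v^{T}$, $\mathbf m$ and $\mathbf v$. No leading word ends with $x_1$, so the same argument shows that the dual resolves the left module $k(3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.coh} (2)]
Regrade $A$ by $\deg x_i=\deg y_j=1$ and $\deg z_{ij}=\ell-d+1$. Then $w$ is homogeneous of degree $\ell-d+3$, and \eqref{eq.res} remains a graded resolution after adjusting the shifts. Let $A'=A[t_1,\dots,t_{d-3}]$, with central variables of degree one. Tensoring \eqref{eq.res} and its dual with the Koszul complex of these variables shows that $A'$ is AS-regular of dimension $d$ and of Gorenstein parameter $\ell$. Put $C_{ij}=A'_{j-i}$. Then $\GrMod C$ is the category of graded right $A'$-modules, with $P_i=A'(-i)$ and $S_i=k(-i)$. So $C$ is AS-regular of type $(d,\ell)$.

Put $g=x_1-y_1$. We show that the kernel of
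\[
f:A'(-1)^3\to A',\qquad f(a,b,c)=x_2a+y_2b+gc,
\]
is not finitely generated. Give the $x_i$ and $y_j$ weight $0$, and all other generators weight $1$. The relations are homogeneous for this weight, the weight zero part of $A'$ is $B$, and $f$ preserves weights. If $\Ker f$ were finitely generated, then the weight zero components of its generators would generate the kernel of $f:B^3\to B$. For the right ideal $I=x_2B+y_2B+gB$, the space $\Tor_2^B(B/I,k)$ would then be finite dimensional.

The right ideal $I$ contains $y_1x_2=x_2y_1$, $x_1y_2=y_2x_1$ and $x_1g=gx_1$. Also $x_1b\equiv y_1b\pmod I$ for all $b\in B$. Hence $I$ is stable under left multiplication by $x_1$ and $y_1$, and trivially also by $x_2$ and $y_2$. So $I$ is a two-sided ideal, and $B/I\cong k[x_1]$. Let $X=kx_1\oplus kx_2$ and $Y=ky_1\oplus ky_2$. Tensoring the resolutions of $k$ over the two free algebras gives a resolution of left $B$-modules
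\[
0\to B\otimes X\otimes Y\to B\otimes(X\oplus Y)\to B\to k\to0,
\]
whose first map sends $b\otimes x_i\otimes y_j$ to $bx_i\otimes y_j-by_j\otimes x_i$. Since $x_2$ and $y_2$ act as zero on $B/I$, the space $\Tor_2^B(B/I,k)$ contains $(B/I)\otimes x_2\otimes y_2$. It is therefore infinite dimensional, and $C$ is not right coherent.
\end{proof}

Taking $d=\ell=3$, we see that the Koszul AS-regular algebra $A$ of Lemma \ref{lem.A} is not graded right coherent. This disproves the conjecture of \cite{Ge} that AS-regular algebras of global dimension three are coherent.

\end{document}
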